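\documentclass{article}

\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\IQ}{\mathbb{I}_{\mathbb{Q}}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{Failure of Smooth Realcompactness for $\ell_\infty/c_0$ and related spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that for $2\le k\le\infty$ the algebra of $C^k$ functions on
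the Banach space $\ell_\infty/c_0$ has a real character which is not
evaluation at a point. We also determine which von Neumann algebras are
smoothly realcompact, and we find all the characters for the space of bounded
functions with countable support.
\end{abstract}

In this paper we study whether the points of a Banach space $X$ can be
recovered as the characters\footnote{A {\em character} of a real algebra is a
unital homomorphism into $\RR$. Banach spaces are real, derivatives are
Fr\'echet derivatives, and $C^k(X)$ consists of real valued functions.} of its
algebra of smooth functions. The space is called {\em $C^k$-realcompact} if
every character of $C^k(X)$ is a point evaluation, and {\em smoothly
realcompact} if this holds for $k=\infty$. Many classes of Banach spaces are
known to be smoothly realcompact as long as their cardinality is below the
first measurable. We show that $\ell_\infty/c_0$, which has the cardinality of
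the continuum, is not. The character is easy to describe. Take a chain
$\langle A_\alpha:\alpha<\omega_1\rangle$ of sets of integers that is strictly
increasing modulo finite sets. We prove that every $C^2$ function on
$\ell_\infty/c_0$ is eventually constant along the classes of the
characteristic functions of the $A_\alpha$. The character assigns to a
function its eventual value.

The proof has two ingredients. The first concerns countably many coordinates.
A $C^2$ function on $\ell_\infty$ need not be continuous for coordinatewise
convergence, even on the finitely supported points of a cube. We show that it
nevertheless has small oscillation on those points once a suitable finite
initial segment has been fixed. The second is a reflection argument, which
brings questions about uncountable families down to countably many
coordinates. It is used once to prove the first ingredient and once more to
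apply it.

Section~\ref{history} reviews earlier work. Section~\ref{cubes} introduces the
combinatorial notions and the one result on smooth functions that the main
proof quotes. The main theorem is proved in Section~\ref{main}, and
Section~\ref{other} treats other spaces.

\section{Characters and Realcompactness in Banach spaces}\label{history}

For continuous functions the answer depends only on cardinality. A metric
space is realcompact exactly when its cardinality is below the first
measurable\footnote{We regard this condition as vacuous if there is no
measurable cardinal.} \cite[Chapter 15]{GJ}. The problem for smaller algebras
of functions goes back to Michael \cite{Michael}. For smooth functions on a
finite dimensional manifold it is the familiar `exercise' of Milnor and
Stasheff. In infinite dimensions the difficulty is that a Banach space may
carry no smooth function with bounded non-empty support.

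Kriegl, Michor, and Schachermayer \cite{KMS} showed that realcompactness
passes to the smooth functions when there are smooth partitions of unity.
Arias-de-Reyna \cite{AdR} proved that every separable Banach space is smoothly
realcompact, and Kriegl and Michor \cite{KMmore} extended this to products of
separable Fr\'echet spaces. Garrido, G\'omez Gil, and Jaramillo \cite{GGJ}
treated a class that includes the super-reflexive spaces below the first
measurable. Further positive results cover the spaces that are realcompact in
the weak topology and the spaces that inject into $c_0(\Gamma)$ for a set
$\Gamma$ below the first measurable. See the work of Bistr\"om and Lindstr\"om
\cite{BL} and of Adam, Bistr\"om, and Kriegl \cite{ABK}, and the account in
\cite[Chapter IV]{KMbook}.

These criteria leave open the case of $\ell_\infty/c_0$. It has no smooth
partitions of unity, since it contains $\ell_1$. It does not inject into any
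$c_0(\Gamma)$, since it has no equivalent strictly convex norm
\cite{Bourgain}. And it is not weakly realcompact. The last fact does not
decide the question: $C[0,\omega_1]$ fails to be weakly realcompact for the
same reason, yet it is smoothly realcompact (compare Example~\ref{linear}). A
negative answer requires control of {\em all} smooth functions on the space,
over distances much larger than those on which their derivatives are uniformly
continuous.

Our argument uses several earlier ideas. The local information comes from
H\'ajek's theorem on smooth functions on $c_0$ \cite{Hajek}. Moving a long way
in directions on which the derivative is small is the method of Wells
\cite{Wells} and of Leach and Whitfield \cite{LW}. We avoid the singular parts
of functionals on $\ell_\infty$ by means of an uncountable almost disjoint
family, as Whitley \cite{Whitley} did in the linear setting. Chains of length
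$\omega_1$ in $\ell_\infty/c_0$ were applied to non-linear problems of a
different kind by Kalton \cite{Kalton}.

\section{Smooth Functions on Cubes}\label{cubes}

We write $\Sm(X)$ for the set of differentiable functions $f:X\to\RR$ such
that each point of $X$ has a neighborhood on which $f'$ is uniformly
continuous. It is a vector space closed under translations. It contains
$C^k(X)$ for $2\le k\le\infty$, since the derivative of a $C^2$ function is
locally Lipschitz.

{\em From here to the end of Section~\ref{halving} we fix a Banach space $X$
and a function $f\in\Sm(X)$.}

\subsection{Tame cubes and traps}

\begin{notation}
The unit vectors of $\ell_\infty$ are $e_n$, the constant sequence $1$ is
$\one$, and $1_A$ is the characteristic function of $A\subseteq\omega$. We
write $A\setminus m$ for $\{i\in A:i\ge m\}$. Infinite sums of disjointly
supported elements of $\ell_\infty$ are taken coordinatewise.

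Let $\II=[0,1]^\omega\subseteq\ell_\infty$ and let $\IQ$ be the set of points
of $\II$ with all coordinates rational. A {\em stem} is a finite sequence
$\sigma$ of rationals from $[0,1]$. For $z\in\ell_\infty$, we obtain
$\sigma*z$ by replacing the first $|\sigma|$ coordinates of $z$ with $\sigma$.
For $a\in\IQ$, let $D(a)$ be the countable set of points of $\IQ$ that differ
from $a$ in finitely many coordinates. Let $D(a,\sigma)$ be the set of members
of $D(a)$ that begin with $\sigma$.
\end{notation}

Although our aim is to control $f$, the proof must control countably many
partial derivatives of $f$ along with it. That is the purpose of test maps.

\begin{definition}\label{deftame}
\begin{enumerate}
\item A {\em cube} is a map $q(t)=x+Tt$, where $x\in X$ and
$T:\ell_\infty\to X$ is a bounded linear operator. Its {\em size} is
$|q|=\|T\|$. A cube $p$ is {\em inside} $q$ if $p(\II)\subseteq q(\II)$.

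\item For a bounded linear operator $S:c_0\to X$, the {\em test map}
$H_S:X\to\RR\oplus\ell_1$ is
$$H_S(y)=\bigl(f(y),\,S^*f'(y)\bigr),\qquad\mbox{where}\quad
S^*f'(y)=\langle f'(y)Se_k:k<\omega\rangle .$$
Test maps are norm continuous.

\item A cube $q$ is {\em tame} if for every test map $H$, every $a\in\IQ$,
every $m<\omega$ and every open set $J$ containing $H(q(a))$, there is a stem
$\sigma$ extending $a\res m$ such that $H(q(s))\in J$ for all
$s\in D(a,\sigma)$.
\end{enumerate}
\end{definition}

Tameness is a form of quasi-continuity. We will prove that every cube is tame.
The next example shows that one cannot ask for $\sigma$ to be an initial
segment of $a$.

\begin{example}\label{first}
Let $\phi,\psi:\RR\to\RR$ be smooth, with $\phi=0$ on $[-\half,\half]$,
$\phi(1)=1$, $\psi=0$ outside $[-\frac14,\frac14]$ and $\psi(0)=1$. For
arbitrary reals $r_n$ put
$$F(x)=\sum_n r_n\,\phi(x_n)\prod_{i<n}\psi(x_i)\qquad(x\in\ell_\infty).$$
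If $\|x\|<\half$, all terms vanish near $x$. Otherwise $|x_i|>\frac14$ for some
$i$, and all terms with $n>i$ vanish near $x$. So $F$ is smooth. But $F(0)=0$,
while $F(e_n)=r_n$ is arbitrary.
\end{example}

A failure of tameness can be put in the following normal form.

\begin{definition}\label{deftrap}
A cube $p$ is a {\em trap}, witnessed by a test map $H$ and an open set $J$,
if $H(p(0))\in J$ and for each $u\in D(0)$ the set
$$N_u=\{n: n\mbox{ is above the support of }u\mbox{ and }
H(p(u+e_n))\notin\overline J\}$$
is infinite.
\end{definition}

\begin{lemma}\label{maketrap}
Let $q$ be a cube, $H$ a test map, $J$ an open set, $a\in\IQ$, $m_0<\omega$
and $\theta>0$. Suppose that $H(q(a))\in J$, and that for each
$s\in D(a,a\res m_0)$ and each $m\ge m_0$ there is an $s'\in D(a)$ with
$$s'\res m=s\res m,\qquad \|s'-s\|\le\theta,\qquad H(q(s'))\notin\overline J.$$
Then there is a trap inside $q$ of size at most $\theta|q|$.
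\end{lemma}

Proof. List $D(0)$ as $\langle u_n:n<\omega\rangle$, with each element
appearing infinitely often and with $u_n$ supported below $n$. We choose
integers $m_0<m_1<\dots$ and rational vectors $d_n$ supported in
$[m_n,m_{n+1})$, with $\|d_n\|\le\theta$ and $a+d_n\in\II$.

Given $m_n$ and the $d_i$ for $i<n$, the point $s=a+\sum_{i<n}u_n(i)d_i$
belongs to $D(a,a\res m_0)$. Apply the hypothesis to $s$ and $m_n$, let
$d_n=s'-s$, and take $m_{n+1}>m_n$ above the support of $d_n$. As $s$ agrees
with $a$ from $m_n$ on, $a+d_n\in\II$.

The cube $p(t)=q(a+\sum_n t_nd_n)$ is inside $q$ and has size at most
$\theta|q|$. We have $H(p(0))\in J$ and $H(p(u_n+e_n))\notin\overline J$ for
all $n$. So $p$ is a trap. $\qed_{\ref{maketrap}}$

\begin{corollary}\label{wildtrap}
If $q$ is not tame, there is a trap inside $q$ of size at most $|q|$.
\end{corollary}

Proof. Suppose tameness fails for $H$, $a$, $m_0$ and the open set $J_1$.
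Choose an open $J$ with $H(q(a))\in J$ and $\overline J\subseteq J_1$. If
$s\in D(a,a\res m_0)$ and $m\ge m_0$, then some $s'\in D(a,s\res m)$ has
$H(q(s'))\notin J_1$. So Lemma~\ref{maketrap} applies with $\theta=1$.
$\qed_{\ref{wildtrap}}$

\subsection{Small cubes}

We rely on the following theorem of H\'ajek \cite{Hajek}; see also
\cite[Chapter 6]{HJ}.

\begin{fact}\label{hajek}
Let $g$ be a real function with uniformly continuous derivative on an open
ball of $c_0$ with center $0$ and radius greater than $1$. Then $g'$ maps the
closed unit ball of $c_0$ to a relatively norm compact subset of $\ell_1$.
\end{fact}

It enters only through the next lemma.

\begin{lemma}\label{local}
Suppose $f'$ is uniformly continuous on the open ball $B(x,\rho)$. Let
$L:\ell_\infty\to X$ and $S:c_0\to X$ be bounded operators with
$3\|L\|<\rho$, and let $\eta_0>0$. For each $m$ let $z_m\in\ell_\infty$ be a
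convergent sequence of norm at most $1$. Put
$$Y=\{x+rLz_n+\eta Se_k:\ 0\le r\le1,\ 0\le\eta\le\eta_0,\ n,k<\omega\}.$$
If $\lim_m f'(y)Lz_m=0$ for every $y\in Y$, then $H_S(x+Lz_m)\to H_S(x)$ in
norm.
\end{lemma}

Proof. Decreasing $\eta_0$, we may assume $3\|L\|+\eta_0\|S\|<\rho$. The space
$\RR\oplus c_0\oplus c_0$ with the maximum norm is isometric to $c_0$, and
Fact~\ref{hajek} applies to the function
$$g(\lambda,u,w)=f(x+\lambda L\one+2Lu+\eta_0Sw).$$
A convergent sequence of norm at most $1$ has the form $\lambda\one+2u$ with
$u\in c_0$ and $|\lambda|,\|u\|\le1$. So each $y\in Y$ comes from a point of
the closed unit ball. Hence, as $y$ ranges over $Y$:
\begin{enumerate}
\item[a)] the restrictions of the functionals $f'(y)L$ to the convergent
sequences form a totally bounded set;
\item[b)] the vectors $S^*f'(y)$ form a totally bounded subset of $\ell_1$.
\end{enumerate}
By a), the convergence $f'(y)Lz_m\to0$ is uniform in $y\in Y$. The mean value
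theorem then gives
$$f(x+Lz_m+\eta Se_k)\to f(x+\eta Se_k)\qquad(m\to\infty)$$
for each $k$ and each $\eta\in[0,\eta_0]$. The case $\eta=0$ is the
convergence of the first component of $H_S$.

Fix $k$. By the uniform continuity of $f'$, the quotients
$(f(y+\eta Se_k)-f(y))/\eta$ tend to $f'(y)Se_k$ as $\eta\to0^+$, uniformly
for $y\in\{x\}\cup\{x+Lz_m:m<\omega\}$. So
$f'(x+Lz_m)Se_k\to f'(x)Se_k$. Thus $S^*f'(x+Lz_m)\to S^*f'(x)$
coordinatewise, and by b) in norm. $\qed_{\ref{local}}$

\begin{corollary}\label{nosmall}
If $f'$ is uniformly continuous on $B(p(0),\rho)$ and $3|p|<\rho$, then the
cube $p$ is not a trap.
\end{corollary}

Proof. Write $p(t)=x+Lt$. For any $y\in X$ the series $\sum_m|f'(y)Le_m|$
converges, so Lemma~\ref{local} applies with $z_m=e_m$. Thus
$H(p(e_m))\to H(p(0))$ for every test map $H$, and the set $N_0$ of
Definition~\ref{deftrap} cannot be infinite. $\qed_{\ref{nosmall}}$

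\section{A Character that is not an Evaluation}\label{main}

This section is devoted to the main theorem.

\begin{theorem}\label{mainthm}
For $2\le k\le\infty$ there is a character of $C^k(\ell_\infty/c_0)$ which is
not evaluation at any point of $\ell_\infty/c_0$.
\end{theorem}

For comparison we first recall a situation in which only a measurable cardinal
can produce such a character. The argument is standard; compare
\cite{KMmore,GGJ}. Note that if $\chi$ is a character of $C^k(X)$ and
$\chi(g)=0$, then $g$ has a zero, since otherwise $g$ would be invertible.
Applying this to $g-\chi(g)$ shows that $\chi(g)$ is always a value of $g$. In
particular $\chi$ preserves order.

\begin{lemma}\label{hilbert}
Suppose there is an injective bounded operator $U$ from $X$ into a Hilbert
space $\mathcal H$. Then $X$ is $C^k$-realcompact if and only if $|X|$ is
below the first measurable.
\end{lemma}

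Proof. We may assume $U$ has dense range. If $|X|$ is below the first
measurable, so is $|\mathcal H|$, and $\mathcal H$ is $C^k$-realcompact by
\cite{GGJ}. Given a character $\chi$ of $C^k(X)$, there is then an
$h\in\mathcal H$ with $\chi(g\circ U)=g(h)$ for all $g\in C^k(\mathcal H)$. For
$g\in C^k(X)$, the function $y\mapsto\|Uy-h\|^2+(g(y)-\chi(g))^2$ is in the
kernel of $\chi$, so it has a zero $x$. As $Ux=h$, the point $x$ does not
depend on $g$, and $\chi$ is evaluation at $x$.

Otherwise the set $X$ carries a countably complete non-principal ultrafilter.
Each real function on $X$ is constant on a member of it, and this constant
defines a character $\chi$. For every $x$ the function
$y\mapsto\|Uy-Ux\|^2$ vanishes at $x$ but has positive value under $\chi$.
$\qed_{\ref{hilbert}}$

\medskip

Thus $\ell_\infty$ itself is smoothly realcompact. The next example is the
usual obstruction to weak realcompactness (for this notion see
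\cite{Corson,Edgar}). It supplies the candidate for our character and also
shows what remains to be proved.

\begin{example}\label{linear}
Fix sets $A_\alpha\subseteq\omega$ for $\alpha<\omega_1$ such that
$A_\alpha\setminus A_\beta$ is finite and $A_\beta\setminus A_\alpha$ is
infinite whenever $\alpha<\beta$. Let $x_\alpha$ be the class of
$1_{A_\alpha}$ in $\ell_\infty/c_0=C(K)$, where
$K=\beta\omega\setminus\omega$. The $x_\alpha$ are the characteristic
functions of a strictly increasing sequence of clopen sets $K_\alpha$. For a
positive measure $\mu$ on $K$ the numbers $\mu(K_\alpha)$ are non-decreasing
in $\alpha<\omega_1$. So every bounded linear functional is eventually
constant on the $x_\alpha$. But the $x_\alpha$ have no weak limit in $C(K)$. A
limit would be the characteristic function of $\bigcup_\alpha K_\alpha$, and
this union is not compact.

The functions $1_{[0,\alpha]}$ in $C[0,\omega_1]$ have the same two
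properties, but smooth functions need not be eventually constant on them.
Indeed, for $x\in C[0,\omega_1]$ the jumps $x(\alpha)-x(\alpha+1)$ form an
element of $c_0(\omega_1)$. So with $\phi$ as in Example~\ref{first}, the sum
$\sum_\alpha r_\alpha\phi(x(\alpha)-x(\alpha+1))$ is locally finite. It defines
a smooth function with the arbitrary value $r_\alpha$ at $1_{[0,\alpha]}$.

The feature of $\ell_\infty/c_0$ that we exploit is that countably many
disjoint increments of the chain can be added with arbitrary bounded
coefficients. That is, they lie in a cube.
\end{example}

\subsection{Some preliminaries on almost disjoint families}

A functional on $\ell_\infty$ is not determined by its values on the unit
vectors. We first show that, in the absence of traps, this causes no
difficulty on most members of an almost disjoint family.

\begin{notation}\label{phi}
For a bounded operator $T:\ell_\infty\to X$, a set $A\subseteq\omega$ and
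$y\in X$, let
$$\Phi^T_A(y)=\lim_m f'(y)T1_{A\setminus m}
=f'(y)T1_A-\sum_{i\in A}f'(y)Te_i .$$
Define $S:c_0\to X$ by $Se_0=T1_A$ and $Se_{i+1}=Te_i$. Then $\Phi^T_A$ is the
composition of the test map $H_S$ with a bounded linear functional. In
particular $\Phi^T_A$ is continuous.

A {\em tree family} is given by pairwise disjoint non-empty finite sets
$I_\nu\subseteq\omega$, for $\nu\in2^{<\omega}$. Its members are the sets
$A_b=\bigcup_iI_{b\res i}$, for $b\in2^\omega$.

By a {\em countable model} we mean a countable elementary submodel of a
sufficiently large $V_\xi$.
\end{notation}

In the next lemma the point at which the derivative is taken varies with $b$.
For a fixed point the conclusion would be immediate.

\begin{lemma}\label{singular}
Let $q(t)=x+Tt$ be a cube such that no trap of size at most $|q|$ is inside
$q$. Then for every tree family,
$\Phi^T_{A_b}(q(1_{A_b}))=0$ for all but countably many $b\in 2^\omega$.
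\end{lemma}

Proof. Write $\Phi_b$ for $\Phi^T_{A_b}$ and $y_b$ for $q(1_{A_b})$. Suppose for
contradiction that $Z=\{b:|\Phi_b(y_b)|>\eps\}$ is uncountable for some
$\eps>0$. Take a countable model $M$ containing $X$, $f$, $x$, $T$, $\eps$ and
$\langle I_\nu:\nu\in2^{<\omega}\rangle$, and fix $b\in Z\setminus M$. The set
$$W=\{w\in X\cap M:|\Phi_b(y_b+w)|>\eps\}$$
is countable and contains $0$. List it as $\langle w_j:j<\omega\rangle$.

\medskip

{\bf Step 1:} {\em Reflect $b$ into $M$.} We choose $b_n\in 2^\omega\cap M$
such that
$$|\Phi_{b_n}(y_{b_n}+w_j)|>\eps\qquad(j\le n),$$
and such that the first coordinate $l_n$ at which $b_n$ differs from $b$ is
strictly increasing with $n$. Put $l_{-1}=-1$. At stage $n$ we need a branch
that satisfies the displayed inequalities and extends $b\res(l_{n-1}+1)$.
These are finitely many conditions with parameters in $M$, and $b$ satisfies
them. So they are satisfied by some $b_n\in M$, and necessarily $b_n\ne b$.

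Let
$$C_n=\bigcup_{l_{n-1}<i\le l_n}I_{b\res i},\qquad
B_n=\bigcup_{i>l_n}I_{b_n\res i}.$$
These sets are pairwise disjoint, $A_b=\bigcup_nC_n$, and
$A_{b_n}=C_0\cup\dots\cup C_n\cup B_n$. Each of them belongs to $M$, because
$C_n$ is finite and $B_n$ is a cofinite subset of $A_{b_n}$. By the definition
of $\Phi_{b_n}$ there is a final segment $E_n\subseteq B_n$ of $A_{b_n}$ with
\begin{equation}\label{big}
|f'(y_{b_n}+w_j)T1_{E_n}|>\eps\qquad(j\le n).
\end{equation}
The $E_n$ are disjoint, so $Se_n=T1_{E_n}$ defines a bounded operator
$S:c_0\to X$.

\medskip

{\bf Step 2:} {\em Place $y_b$ and all the $y_{b_n}$ in one cube.} Let
$$p(s)=q\Bigl(\sum_n\bigl(s_{2n}1_{C_n}+s_{2n+1}1_{B_n}\bigr)\Bigr).$$
This cube is inside $q$ and $|p|\le|q|$. So it is tame by
Corollary~\ref{wildtrap}. Let $a=(1,0,1,0,\dots)$. Let $a^n$ agree with $a$ on
the coordinates up to and including $2n$, have the value $1$ at $2n+1$, and
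vanish thereafter. Then $p(a)=y_b$ and $p(a^n)=y_{b_n}$.

For a stem $\tau$ put $w^\tau=p(\tau*a)-p(a)$. This is a finite rational
combination of the vectors $T1_{C_i}$ and $T1_{B_i}$, so $w^\tau\in M$.
Moreover
$$p(\tau*a)=y_b+w^\tau,\qquad p(\tau*a^n)=y_{b_n}+w^\tau\quad(n\ge|\tau|).$$

{\bf Step 3:} {\em Apply tameness twice.} First apply it at $a$, to the test
map through which $\Phi_b$ factors. We obtain a stem $\sigma$ with
$|\Phi_b(p(s))|>\eps$ for all $s\in D(a,\sigma)$. Thus $w^\tau\in W$ for every
stem $\tau$ extending $\sigma$.

Now apply it at $\sigma*0$, with $m=|\sigma|$, to $H_S$. Writing
$\lambda=S^*f'(p(\sigma*0))\in\ell_1$, we obtain a stem $\tau$ extending
$\sigma$ such that
$$\|S^*f'(p(s))-\lambda\|<\eps/2\qquad(s\in D(0,\tau)).$$
Say $w^\tau=w_j$. For $n\ge\max(j,|\tau|)$ take $s=\tau*a^n\in D(0,\tau)$. The
$n$th coordinate of $S^*f'(p(s))$ is $f'(y_{b_n}+w_j)T1_{E_n}$. By
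(\ref{big}), $|\lambda_n|>\eps/2$ for all such $n$. This contradicts
$\lambda\in\ell_1$. $\qed_{\ref{singular}}$

\subsection{Halving a trap}\label{halving}

We show that near any trap there is another of at most half the size. The
idea is to raise infinitely many coordinates from $0$ to $\half$, so that the
step from $0$ to $1$ in Definition~\ref{deftrap} becomes a step from $\half$
to $1$. This must be done without losing any of the countably many conditions
in that definition. The next notion describes the sets of coordinates for
which it is possible.

\begin{definition}\label{defclean}
Let $p(t)=x+Tt$ be a cube, $S:c_0\to X$ a bounded operator and $\eta_0>0$. A
set $A\subseteq\omega$ is {\em clean} for $(p,S,\eta_0)$ if
$$\Phi^T_A(p(z)+\eta Se_k)=0$$
for all $k<\omega$, all $\eta\in[0,\eta_0]$, and all $z\in\II$ such that
$z-t1_A\in c_0$ for some $t\in[0,\half]$.
\end{definition}

\begin{lemma}\label{ramp}
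Suppose $A$ is clean for $(p,S,\eta_0)$ and write $H=H_S$. Let $u\in D(0)$ be
supported below $m$ and let $O$ be an open set containing $H(p(u))$. Then
there is a $v\in D(\half1_A)$ with $0\le v\le\half1_{A\setminus m}$ and
$H(p(u+v))\in O$.
\end{lemma}

Proof. Choose $\eps>0$ so that $O$ contains the closed ball of radius $\eps$
about $H(p(u))$. Let $P$ be the set of pairs
$(t,v)\in[0,\half]\times\ell_\infty$ such that
$$0\le v\le t1_{A\setminus m},\qquad v-t1_A\in c_0,\qquad
\|H(p(u+v))-H(p(u))\|\le\eps t.$$
The set $P$ is closed and contains $(0,0)$. Give it the Bishop--Phelps order:
$(t,v)\preceq(t',v')$ if $\|v'-v\|\le t'-t$. In a non-empty chain, a sequence
whose first coordinates tend to their supremum over the chain is Cauchy, and
its limit is an upper bound for the chain. So $P$ has a maximal element
$(t,v)$.

Suppose $t<\half$. Let $x'=p(u+v)$ and choose $\rho>0$ such that $f'$ is
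uniformly continuous on $B(x',\rho)$. Choose $h$ with $0<h\le\half-t$ and
$3h\|T\|<\rho$. Define $Lz=hT(z\cdot1_A)$, and let
$z_n=1_{\omega\setminus(m+n)}$. For $0\le r\le1$ we have
$$x'+rLz_n=p\bigl(u+v+rh1_{A\setminus(m+n)}\bigr).$$
The argument of $p$ here lies in $\II$ and differs from $(t+rh)1_A$ by an
element of $c_0$. Also $\lim_jf'(y)Lz_j=h\Phi^T_A(y)$ for every $y$. Since $A$
is clean, the hypothesis of Lemma~\ref{local} holds at $x'$. So for large $n$,
$$\|H(x'+Lz_n)-H(x')\|\le\eps h.$$
Then $(t+h,\,v+h1_{A\setminus(m+n)})$ belongs to $P$ and lies strictly above
$(t,v)$, a contradiction.

Thus $t=\half$, and $H(p(u+v))\in O$. As $v-\half1_A\in c_0$, the vector $v$
is a norm limit of members of $D(\half1_A)$ lying between $0$ and
$\half1_{A\setminus m}$. By the continuity of $H$, one of them is as required.
$\qed_{\ref{ramp}}$

\begin{lemma}\label{halve}
If $p$ is a trap, there is a trap $p'$ with $|p'|\le\half|p|$ and
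$\|p'(0)-p(0)\|\le2|p|$.
\end{lemma}

Proof. Suppose there is no such $p'$. Write $p(t)=x+Tt$, and let $H=H_S$ and
$J$ witness that $p$ is a trap. A trap is not constant, so $|p|>0$ and we can
fix $\eta_0>0$ with $\eta_0\|S\|\le|p|$.

\medskip

{\bf Step 1:} {\em Find a set $A$ that is clean for $(p,S,\eta_0)$ and has
infinite intersection with every $N_u$.} List the infinite sets $N_u$, for
$u\in D(0)$, as $\langle N^j:j<\omega\rangle$. Choose pairwise disjoint finite
sets $I_\nu$ such that $I_\nu$ meets $N^j$ for each $j\le|\nu|$. Every member
$A_b$ of this tree family has infinite intersection with every $N_u$.

For a stem $\sigma$, rationals $t\in(0,\half]$ and $\eta\in[0,\eta_0]$, and
$k<\omega$, consider the cube
$$q(s)=p(\sigma*(ts))+\eta Se_k.$$
Its size is at most $\half|p|$, and every point of $q(\II)$ is within $2|p|$
of $p(0)$. By our supposition, no trap of size at most $|q|$ is inside $q$.
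The linear part of $q$ agrees with $tT$ on sequences that vanish below
$|\sigma|$. So Lemma~\ref{singular} gives
$$\Phi^T_{A_b}\bigl(p(\sigma*(t1_{A_b}))+\eta Se_k\bigr)=0$$
for all but countably many $b$. There are only countably many
$(\sigma,t,\eta,k)$, so a single set $A=A_b$ satisfies all these equations.
The points $\sigma*(t1_A)$ are norm dense among the points $z$ of
Definition~\ref{defclean}, and $\Phi^T_A$ is continuous. Hence $A$ is clean.

\medskip

{\bf Step 2:} {\em Choose the new base point.} Lemma~\ref{ramp}, with $u=0$,
$m=0$ and $O=J$, gives an $a\in D(\half1_A)$ with $H(p(a))\in J$.

\medskip

{\bf Step 3:} {\em Verify the hypothesis of Lemma~\ref{maketrap} for $p$, $H$,
$J$ and $a$, with $m_0=0$ and $\theta=\half$.} Let $s\in D(a)$ and $m<\omega$.
Increasing $m$, we may assume that $s$ agrees with $\half1_A$ from $m$ on. Put
$u=(s\res m)*0$ and choose $n\in A\cap N_u$ with $n\ge m$. Then
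$H(p(u+e_n))\notin\overline J$. Apply Lemma~\ref{ramp} to $u+e_n$, the integer
$n+1$ and the complement of $\overline J$. With the resulting $v$, let
$s'=u+e_n+v$.

Then $s'\in D(a)$ and $H(p(s'))\notin\overline J$. Below $m$ the points $s$ and
$s'$ agree. At $n$ they have the values $\half$ and $1$. At every other
coordinate both have values in $[0,\half]$. So $\|s'-s\|\le\half$.

\medskip

Lemma~\ref{maketrap} now yields a trap $p'$ inside $p$ with
$|p'|\le\half|p|$. As $p'(0)\in p(\II)$, we have $\|p'(0)-p(0)\|\le|p|$. This
contradicts our supposition. $\qed_{\ref{halve}}$

\medskip

The test map witnessing that $p'$ is a trap may differ from the one for $p$.
This does no harm, because the bound in Corollary~\ref{nosmall} depends only
on $f$.

\begin{theorem}\label{alltame}
For every Banach space $X$ and every $f\in\Sm(X)$, every cube in $X$ is tame.
\end{theorem}

Proof. Otherwise there is a trap $p_0$, by Corollary~\ref{wildtrap}. Iterating
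Lemma~\ref{halve} gives traps $p_n$ with $|p_n|\le2^{-n}|p_0|$ and
$\|p_{n+1}(0)-p_n(0)\|\le2|p_n|$. So the points $p_n(0)$ converge to some
$x\in X$. Choose $\rho>0$ with $f'$ uniformly continuous on $B(x,2\rho)$. For
large $n$ we have $B(p_n(0),\rho)\subseteq B(x,2\rho)$ and $3|p_n|<\rho$. This
contradicts Corollary~\ref{nosmall}. $\qed_{\ref{alltame}}$

\subsection{Constructing the character}

\begin{definition}\label{defchain}
A sequence $\langle x_\alpha:\alpha<\omega_1\rangle$ in a Banach space $X$ is
an {\em $\ell_\infty$-chain} if for all countable ordinals
$\alpha_0<\alpha_1<\dots$ there is a bounded operator $T:\ell_\infty\to X$
with $Te_n=x_{\alpha_{n+1}}-x_{\alpha_n}$ for every $n$.
\end{definition}

\begin{theorem}\label{constant}
If $\langle x_\alpha:\alpha<\omega_1\rangle$ is an $\ell_\infty$-chain in $X$
and $f\in\Sm(X)$, then $f(x_\alpha)$ is eventually constant.
\end{theorem}

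Proof. Take a countable model $M$ containing $X$, $f$ and the chain, and let
$\delta=M\cap\omega_1$. We show that $f(x_\beta)$ is the same for all
$\beta\ge\delta$. If not, there are $\beta_0,\beta_1\ge\delta$ and $\eps>0$
such that the function
$$g(y)=f(x_{\beta_1}+y)-f(x_{\beta_0}+y)$$
satisfies $g(0)>2\eps$. Note that $g\in\Sm(X)$.

List $X\cap M$ as $\langle w_j:j<\omega\rangle$. We choose
$\alpha_0<\alpha_1<\dots$ below $\delta$ such that, with $i\in\{0,1\}$ the
parity of $n$,
\begin{equation}\label{reflect}
|f(x_{\alpha_n}+w_j)-f(x_{\beta_i}+w_j)|<2^{-n}\qquad(j\le n).
\end{equation}
To find $\alpha_n$, enclose each $f(x_{\beta_i}+w_j)$, for $j\le n$, in a
rational interval $R_j$ of length less than $2^{-n}$. Then $\beta_i$ witnesses
that some $\alpha<\omega_1$ above the earlier choices has
$f(x_\alpha+w_j)\in R_j$ for all $j\le n$. By elementarity there is such an
$\alpha$ in $M$.

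Let $T$ be given by Definition~\ref{defchain} for these ordinals. For a stem
$\tau$ put
$$w^\tau=T(\tau*\one-\one)=
\sum_{n<|\tau|}(\tau_n-1)(x_{\alpha_{n+1}}-x_{\alpha_n}).$$
Although $T$ need not belong to $M$, each $w^\tau$ does.

By Theorem~\ref{alltame} for the function $g$, the cube $t\mapsto T(t-\one)$
is tame. Applying this at the point $\one$, we find a stem $\sigma$ such that
$g(w^\tau)>2\eps$ for every stem $\tau$ extending $\sigma$.

By Theorem~\ref{alltame} for the function $f$, the cube
$q(t)=x_{\alpha_0}+Tt$ is tame. Let $r=f(q(\sigma*0))$. Applying tameness at
$\sigma*0$, we find a stem $\tau$ extending $\sigma$ such that
$|f(q(s))-r|<\eps$ for all $s\in D(0,\tau)$. For $n\ge|\tau|$,
$$q(\tau*1_{\{0,\dots,n-1\}})=x_{\alpha_n}+w^\tau ,$$
so $|f(x_{\alpha_n}+w^\tau)-r|<\eps$. Let $n$ tend to infinity through the even
and through the odd integers. Since $w^\tau\in M$, (\ref{reflect}) gives
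$|f(x_{\beta_i}+w^\tau)-r|\le\eps$ for $i=0,1$. Hence $g(w^\tau)\le2\eps$, a
contradiction. $\qed_{\ref{constant}}$

\begin{corollary}\label{criterion}
Suppose $X$ has an $\ell_\infty$-chain with no weak limit in $X$, and let
$2\le k\le\infty$. Then no Banach space containing an isomorphic copy of $X$
is $C^k$-realcompact.
\end{corollary}

Proof. We may assume $X$ is a closed subspace of the given space $Y$. The
chain $\langle x_\alpha:\alpha<\omega_1\rangle$ is also an $\ell_\infty$-chain
in $Y$. For $f\in C^k(Y)$ let $\chi(f)$ be the eventual value of
$f(x_\alpha)$, which exists by Theorem~\ref{constant}. Clearly $\chi$ is a
character. If it were evaluation at $y\in Y$, then the $x_\alpha$ would
converge weakly to $y$. As $X$ is weakly closed in $Y$, we would have
$y\in X$, contrary to hypothesis. $\qed_{\ref{criterion}}$

\medskip

Proof of Theorem~\ref{mainthm}. The sequence
$\langle x_\alpha:\alpha<\omega_1\rangle$ of Example~\ref{linear} has no weak
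limit in $\ell_\infty/c_0$. Given $\alpha_0<\alpha_1<\dots$, the sets
$B_n=A_{\alpha_{n+1}}\setminus\bigcup_{i\le n}A_{\alpha_i}$ are pairwise
disjoint, and the class of $1_{B_n}$ is $x_{\alpha_{n+1}}-x_{\alpha_n}$. Let
$Tt$ be the class of $\sum_nt_n1_{B_n}$. This shows that the sequence is an
$\ell_\infty$-chain, and Corollary~\ref{criterion} applies.
$\qed_{\ref{mainthm}}$

\section{Characters for Other Spaces}\label{other}

Throughout this section $2\le k\le\infty$. Let $\ell^c_\infty(\Gamma)$ be the
Banach space of bounded real functions on $\Gamma$ with countable support. The
functions $1_{[0,\alpha)}$ form an $\ell_\infty$-chain in
$\ell^c_\infty(\omega_1)$. They have no weak limit there, since every
coordinate of a limit would be $1$. So Corollary~\ref{criterion} gives:

\begin{corollary}\label{contains}
A Banach space that contains an isomorphic copy of $\ell_\infty/c_0$ or of
$\ell^c_\infty(\omega_1)$ is not $C^k$-realcompact.
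\end{corollary}

This applies to the Calkin algebra, to $\ell_\infty(\omega_1)$, and to the
bidual of $C[0,1]$. For von Neumann algebras, regarded as real Banach spaces,
it completes the classification. Recall that such an algebra is
{\em $\sigma$-finite} if every family of pairwise orthogonal non-zero
projections in it is countable.

\begin{theorem}\label{vn}
A von Neumann algebra is $C^k$-realcompact if and only if it is
$\sigma$-finite and its cardinality is below the first measurable.
\end{theorem}

Proof. An uncountable orthogonal family of non-zero projections gives an
isometric copy of $\ell_\infty(\omega_1)$, and then Corollary~\ref{contains}
applies. A $\sigma$-finite algebra has a faithful normal state, so the GNS
construction gives an injective bounded operator from it into a Hilbert space.
Then Lemma~\ref{hilbert} applies. $\qed_{\ref{vn}}$

\medskip

For $\ell^c_\infty(\Gamma)$ we can list all the characters, whatever the
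cardinality of $\Gamma$. Let $\pi_\gamma$ denote the $\gamma$th coordinate
functional.

\begin{theorem}\label{spectrum}
The map $\chi\mapsto\langle\chi(\pi_\gamma):\gamma\in\Gamma\rangle$ is a
bijection from the set of characters of $C^k(\ell^c_\infty(\Gamma))$ onto
$\ell_\infty(\Gamma)$.
\end{theorem}

Proof. Write $X=\ell^c_\infty(\Gamma)$. For $z\in\RR^\Gamma$ and countable
$\Delta\subseteq\Gamma$, let $F(z,\Delta)$ be the set of $y\in X$ that agree
with $z$ on $\Delta$.

Fix $z\in\ell_\infty(\Gamma)$, so that all these sets are non-empty. We claim
that each $f\in C^k(X)$ is constant on some $F(z,\Delta)$. If not, choose
recursively an increasing sequence of countable sets $\Delta_\alpha$, for
$\alpha<\omega_1$, and points $y^0_\alpha,y^1_\alpha\in F(z,\Delta_\alpha)$
supported in $\Delta_{\alpha+1}$, with $f(y^0_\alpha)\ne f(y^1_\alpha)$.
Passing to an uncountable subsequence and reindexing, we may assume these
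points are uniformly bounded. Choose $x_\alpha\in\{y^0_\alpha,y^1_\alpha\}$
recursively so that $f(x_{\alpha+1})\ne f(x_\alpha)$ for all $\alpha$. If
$\alpha_0<\alpha_1<\dots$, then $x_{\alpha_{n+1}}-x_{\alpha_n}$ is supported in
$\Delta_{\alpha_{n+2}}\setminus\Delta_{\alpha_n}$. Each $\gamma$ lies in at
most two of these sets. So the pointwise sum
$Tt=\sum_nt_n(x_{\alpha_{n+1}}-x_{\alpha_n})$ defines a bounded operator from
$\ell_\infty$ to $X$. Thus the $x_\alpha$ form an $\ell_\infty$-chain on which
$f$ is not eventually constant, contrary to Theorem~\ref{constant}.

Let $\chi_z(f)$ be the constant value given by the claim. It is well defined
because the sets $F(z,\Delta)$ form a filter base. So $\chi_z$ is a character,
and $\chi_z(\pi_\gamma)=z_\gamma$.

Conversely, let $\chi$ be any character and put $z_\gamma=\chi(\pi_\gamma)$. We
use a standard argument (compare \cite{GGJ,ABK}) to show that for each
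$f\in C^k(X)$ and each countable $\Delta=\{\gamma_n:n<\omega\}$, there is a
$y\in F(z,\Delta)$ with $f(y)=\chi(f)$. Let
$$g_n=\frac{(\pi_{\gamma_n}-z_{\gamma_n})^2}{(1+|z_{\gamma_n}|)^2},\qquad
g=\sum_n2^{-n}g_n,\qquad g^*=\sum_nn2^{-n}g_n.$$
These are continuous polynomials of degree at most two, and $\chi(g_n)=0$. For
every $N$ we have $0\le Ng\le g^*+N\sum_{n<N}g_n$. As $\chi$ preserves order,
$0\le N\chi(g)\le\chi(g^*)$, and so $\chi(g)=0$. Hence $g+(f-\chi(f))^2$ has a
zero, which is the required $y$.

It follows that $z$ is bounded on each countable set, so
$z\in\ell_\infty(\Gamma)$. Taking $\Delta$ with $f$ constant on $F(z,\Delta)$,
we get $\chi(f)=\chi_z(f)$. $\qed_{\ref{spectrum}}$

\medskip

Three questions remain. Our proof carries the derivative of $f$ along with
$f$, and Lemma~\ref{local} needs that derivative to be locally uniformly
continuous. Is $\ell_\infty/c_0$ $C^1$-realcompact? Each of our examples
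contains $\ell_\infty$ and so has density at least $2^{\aleph_0}$. Does ZFC
prove that some Banach space of density $\aleph_1$ is not smoothly
realcompact? Finally, Theorem~\ref{mainthm} extends to all smooth functions
only those limits of linear functionals that arise from chains. Does every
point of the Hewitt realcompactification of $\ell_\infty/c_0$ in its weak
topology extend to a character of $C^\infty(\ell_\infty/c_0)$?

\end{document}
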